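\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[$\W$-absorbing actions of finite groups]{A short proof of the classification of $\W$-absorbing actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nawata's theorem that outer $\W$-absorbing actions of a finite group on the Razak--Jacelon algebra $\W$ are classified, up to conjugacy and up to cocycle conjugacy, by Jones' invariants. We lift a conjugacy of the induced actions on the injective II$_1$ factor directly to $\W$. The main tool is an endomorphism of $\W$ which is close to the identity and shrinks the trace.
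\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Jones \cite{Jones}, an action $\delta$ of a finite group on the injective II$_1$ factor is determined up to conjugacy by three invariants $N(\delta)$, $\Lambda(\delta)$ and $i(\delta)$. This paper concerns the counterpart of that theorem for the Razak--Jacelon algebra $\W$ \cite{J,Raz}.

An action $\alpha$ on $\W$ extends to an action $\tilde\alpha$ on the injective II$_1$ factor generated by $\W$ in its tracial representation. It is called \emph{$\W$-absorbing} if it is cocycle conjugate to $\gamma\otimes\id_\W$ for some action $\gamma$ on some C$^*$-algebra. After his work on strongly outer actions \cite{Na3,Na5} and on abelian groups \cite{Na6}, Nawata proved the following two theorems in \cite{Na8}.

\begin{mainthm}(Corollary \ref{cor:main}.)
For outer $\W$-absorbing actions $\alpha,\beta$ of a finite group on $\W$:
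\begin{enumerate}
\item $\alpha$ and $\beta$ are cocycle conjugate exactly when $N(\tilde\alpha)=N(\tilde\beta)$ and $\Lambda(\tilde\alpha)=\Lambda(\tilde\beta)$;
\item $\alpha$ and $\beta$ are conjugate exactly when, in addition, $i(\tilde\alpha)=i(\tilde\beta)$.
\end{enumerate}
\end{mainthm}

\begin{mainthm2}(Theorems \ref{thm:conj} and \ref{thm:cocycle}.)
Two such actions are conjugate (respectively, cocycle conjugate) exactly when $\tilde\alpha$ and $\tilde\beta$ are.
\end{mainthm2}

The only earlier proof we know is the one in \cite{Na8}. It constructs model actions, establishes a form of approximate representability when $\Lambda$ is trivial, and derives an absorption theorem by a cocycle intertwining argument. This gives Theorem A(1). Part (2) then needs an analysis of traces and projections of crossed products. The proof rests on ``property W'' of equivariant central sequence algebras, which is imported from \cite{Na5}.

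We reverse the order and prove the conjugacy statement of Theorem B first, working only with equivariant maps. The cocycle conjugacy statement follows in a few lines, and Jones' theorem turns Theorem B into Theorem A. None of the steps just listed is needed, and no result of Nawata's papers is used. Apart from Jones' theorem, we quote only standard facts about C$^*$-algebras and the injective factor, Kishimoto's results on outer automorphisms, and non-equivariant results of Razak, Jacelon and Robert. The range of the invariants, also determined in \cite{Na8}, is not part of Theorem A and is not treated here.

The key ingredient is Lemma \ref{lem:kappa}: arbitrarily near $\id_\W$ there is an endomorphism $\kappa$ that shrinks the trace. It is used twice. For uniqueness, it shows that after tensoring with $\W$ one cannot distinguish $k$ copies of a projection from $k+1$ copies, when $k$ is large. For existence, the polygonal path through $\id,\kappa,\kappa^2,\dots$ lets us discard an unwanted summand of an induced homomorphism.

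Several other ingredients are borrowed. Lifting from the tracial von Neumann algebra is Schafhauser's strategy \cite{Sch}, applied to $\W$ in \cite{Na4}. Lemma \ref{lem:si} and the towers in the proof of Theorem \ref{thm:existence} are variants of the property (SI) arguments of Matui--Sato \cite{MS}, Sato \cite{Sa} and Szab\'o \cite{Sz}; compare the small Rohlin towers of \cite{Na9}. Connes' $2\times2$ matrix trick is used as in \cite{G,Na5}. Trading $k$ copies for $k+1$ is built into Razak's building blocks and is exploited in \cite{EGLN}. Proposition \ref{pro:proj} takes the place of the comparison of projections in \cite{Na2,Na5}. It is an elementary case of the principle that tensoring with $\W$ leaves only tracial information. A far-reaching form of that principle, not used here, is announced in \cite{OAI}.

Section \ref{sec:pre} lists what we use from the literature. Section \ref{sec:scale} deals with trace scaling endomorphisms. Sections \ref{sec:uni} and \ref{sec:ex} contain the uniqueness and existence theorems, and Section \ref{sec:cla} the classification.

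\section{Preliminaries}\label{sec:pre}

Throughout, $\Gamma$ is a finite group of order $n$ with identity $\iota$, and all actions are actions of $\Gamma$. The letters $A$ and $B$ denote C$^*$-algebras isomorphic to $\W$. We write $A^\sim$ for the unitization, and ``c.p.c.'' for completely positive and contractive.

\subsection{The Razak--Jacelon algebra}

We use the following facts.
\begin{itemize}
\item[(W1)] $\W$ is simple, separable, nuclear and stably projectionless, and has a unique tracial state $\tau$ and no unbounded traces. It absorbs every UHF algebra, so it is $\mathcal Z$-stable and $M_m(\W)\cong\W$ \cite{J}. Hence it has strict comparison \cite{Ro2,ERS}: for positive matrices $a,b$ over $\W$, $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$. Here $d_\tau(a)=\lim_k(\mathrm{Tr}\otimes\tau)(a^{1/k})$.
\item[(W2)] Every nonzero hereditary subalgebra of $\W$ is isomorphic to $\W$. This is a case of \cite[Corollary 6.2.4]{Rob}, since such a subalgebra is stably isomorphic to $\W$ and its trace is bounded.
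\item[(W3)] For $0\le s\le m$ there is a homomorphism $\kappa_s\colon\W\to M_m(\W)$ with $(\mathrm{Tr}\otimes\tau)\circ\kappa_s=s\tau$, unique up to approximate unitary equivalence (\cite[Theorem 1.0.1 and Section 6]{Rob}; see also \cite[Section 4]{J}).
\end{itemize}
As $\W$ has no nonzero projections, each of its positive elements of norm one has spectrum $[0,1]$.

We regard $A$ as a subalgebra of $R_A:=\pi_\tau(A)''$. This is the hyperfinite II$_1$ factor \cite{C}, and so all its automorphisms are approximately inner. The norm $\|\cdot\|_2$ always refers to the normalized trace.

\subsection{Finite group actions}

Two actions are \emph{conjugate} if there is an equivariant isomorphism between them. An action $\alpha$ is \emph{cocycle conjugate} to $\beta$ if it is conjugate to $\Ad(u_g)\circ\beta_g$ for unitary multipliers $u_g$ with $u_{gh}=u_g\beta_g(u_h)$. It is \emph{outer} if no $\alpha_g$ with $g\ne\iota$ is implemented by a unitary multiplier.

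Let $\lambda$ be the left regular representation of $\Gamma$ in $M_n$, with matrix units $e_{g,h}$, and let $p=\frac1n\sum_g\lambda_g$. Put $\alpha^\lambda:=\alpha\otimes\Ad(\lambda)$. Since $p$ is an invariant projection of rank one, $(A,\alpha)$ is the corner of $(A\otimes M_n,\alpha^\lambda)$ cut out by $1\otimes p$.

\begin{lem}\label{lem:reg}
(1) If $\alpha$ and $\beta$ are cocycle conjugate actions on C$^*$-algebras or von Neumann algebras, then $\alpha^\lambda$ and $\beta^\lambda$ are conjugate.

(2) If $\alpha$ is a $\W$-absorbing action on $A$, then $\alpha^\lambda$ is cocycle conjugate to $\alpha$, and $(A\otimes M_n,\alpha^\lambda)$ is conjugate to a system of the form $(A_0\otimes\W,\alpha_0\otimes\id)$.

(3) If $\alpha$ is also outer, then each element of the fixed point algebra $A^\alpha$ is a limit of invertible elements of $(A^\alpha)^\sim$.
\end{lem}
\begin{proof}
(1) For a $\beta$-cocycle $u$, the unitary $w=\sum_hu_h\otimes e_{h,h}$ satisfies $u_g\otimes1=w\beta^\lambda_g(w^*)$. So $\Ad(w)$ conjugates $\beta^\lambda$ to $(\Ad(u)\circ\beta)^\lambda$.

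(2) The action $\alpha^\lambda$ is a cocycle perturbation of $\alpha\otimes\id_{M_n}$, which is cocycle conjugate to $\alpha$ because $\W\otimes M_n\cong\W$. The second claim follows from (1).

(3) By (2), $A^\alpha$ is hereditary in $A_0^{\alpha_0}\otimes\W$, so it is $\mathcal Z$-stable \cite[Corollary 3.1]{TW}. It is a corner of $A\rtimes_\alpha\Gamma$, which is simple \cite[Theorem 3.1]{K}, and it has no nonzero projections. In a simple $\mathcal Z$-stable algebra without nonzero projections, every element is a limit of products of two nilpotents \cite[Theorem 1.1]{Rob2}, hence of invertible elements of the unitization.
\end{proof}

Call a positive contraction $f\in A$ \emph{flat} if $ff'=f'$ for some nonzero $f'\in A_+$.

\begin{lem}\label{lem:kish}
Let $\alpha$ be an outer action on $A$, let $X\subset A^\sim$ be finite, and let $\delta>0$. Every nonzero hereditary subalgebra of $A$ contains a flat $f$ with
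\[
\|fx\alpha_g(f)\|<\delta\qquad(x\in X,\ g\neq\iota).
\]
Given a pure state $\sigma$ of $A$, there is a flat $f\in A$ which satisfies these inequalities and also $\|f(x-\sigma(x))f\|<\delta$ for $x\in X$.
\end{lem}
\begin{proof}
For one pair $(x,g)$, Kishimoto \cite[Lemma 1.1]{K} provides a positive $f$ of norm one in any nonzero hereditary subalgebra with $\|fx\alpha_g(f)\|<\delta$. Excision \cite[Proposition 2.2]{AAP} provides a positive $f$ of norm one satisfying the inequalities involving $\sigma$. In both cases a small perturbation by functional calculus makes $f$ flat. Then $\{y: fy=yf=y\}$ is a nonzero hereditary subalgebra of $\overline{fAf}$, and its positive contractions inherit the inequalities satisfied by $f$. So the conditions can be arranged one after another, starting with excision if it is wanted.
\end{proof}

\subsection{Jones' invariants}

For an action $\delta$ on a II$_1$ factor, $N(\delta)$ is the group of those $h$ for which $\delta_h$ is inner. Choose implementing unitaries $V_h$ with $V_\iota=1$, and define scalars by
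\[
\delta_g(V_{g^{-1}hg})=\chi(g,h)V_h,\qquad V_hV_k=\mu(h,k)V_{hk}.
\]
Then $\Lambda(\delta)$ is the class of $(\chi,\mu)$ modulo rescaling of the $V_h$. For fixed $(\chi,\mu)$, the trace induces a probability measure on the minimal projections of the $\Gamma$-fixed part of the twisted group algebra $\mathbb C_\mu N(\delta)$. Its class modulo rescaling by $\Gamma$-invariant characters of $N(\delta)$ is $i(\delta)$. These invariants enter only through the following theorem.

\begin{thm}\label{thm:jones}(Jones \cite[Theorem 1.4.8 and Corollary 6.2.5]{Jones}.)
For actions of $\Gamma$ on the injective II$_1$ factor, $(N,\Lambda,i)$ is a complete invariant of conjugacy, and $(N,\Lambda)$ is a complete invariant of cocycle conjugacy.
\end{thm}

\subsection{Ultrapowers}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $B^\omega$ be the norm ultrapower of $B$, let $\varrho$ be the canonical map from $B^\omega$ to the tracial ultrapower of $R_B$, and put $J_B=\ker\varrho$. An action $\beta$ on $B$ induces one on $B^\omega$, and $(B^\omega)^\beta=(B^\beta)^\omega$ by averaging.

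By a \emph{diagonal argument} we mean Kirchberg's $\ep$-test \cite[Lemma A.1]{Kir}. If countably many norm or $2$-norm conditions on a contraction in an ultrapower can be met approximately, finitely many at a time, then they can all be met exactly.

A c.p.c.\ map $A\to B^\omega$ is represented by a sequence of c.p.c.\ maps $A\to B$ \cite{CE}. If the map is equivariant, averaging makes the representing maps equivariant.

\begin{lem}\label{lem:ultra}
(1) Let $\beta$ be an action on $B$ and let $S\subset B^\omega$ be separable. There is an invariant positive contraction $e\in J_B$ which commutes with $S$ and satisfies $ex=x$ for $x\in S\cap J_B$.

(2) Let $e\in J_B$ and $y\in B^\omega\setminus J_B$ be positive, with $\|e\|\le1$. For every $L$ there are $r_1,\dots,r_L\in\overline{yB^\omega}$ with $r_i^*r_j=\delta_{ij}e$.

(3) If $\varphi,\psi$ are homomorphisms and $v$ is a contraction with $v^*\varphi(\cdot)v=\psi$, then $\varphi(a)v=v\psi(a)$ and $v^*v\psi(a)=\psi(a)$ for all $a$.
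\end{lem}
\begin{proof}
(1) We may assume that $S$ is an invariant C$^*$-subalgebra. Average a quasicentral approximate unit of $S\cap J_B$ over $\Gamma$ and use a diagonal argument.

(2) We may assume $\|y\|\le1$. Represent $e$ and $y$ by positive contractions $e_k$ and $y_k$, and choose $t>0$ with $(y-t)_+\notin J_B$. Put $\delta_k=\tau(e_k)^{1/2}+1/k$. Then $d_\tau((e_k-\delta_k)_+)\le\delta_k\to0$ along $\omega$, while $d_\tau((y_k-t)_+)$ has a positive limit. So $(e_k-\delta_k)_+\otimes1_L\precsim(y_k-t)_+$ for $\omega$-almost all $k$. By \cite[Proposition 2.4]{Ro1} there is a row $x_k$ over $\overline{(y_k-t)_+B}$ with $x_k^*x_k=(e_k-2\delta_k)_+\otimes1_L$. Let $(r_1,\dots,r_L)$ be the row represented by $(x_k)_k$. Then $r_i^*r_j=\delta_{ij}e$, and $\min(y/t,1)\,r_i=r_i$.

(3) For $z=\varphi(a)v-v\psi(a)$ we have $z^*z=\psi(a)^*(v^*v-1)\psi(a)\le0$. So $z=0$, and $v^*z=0$ is the second identity.
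\end{proof}

\section{Trace scaling endomorphisms}\label{sec:scale}

This section contains the two facts about $\W$ that drive the proof. No group is involved.

\begin{lem}\label{lem:kappa}
For each finite $F\subset\W$ and $\ep>0$ there are an endomorphism $\kappa$ of $\W$ and a number $0<c<1$ such that $\tau\circ\kappa=c\tau$ and $\|\kappa(w)-w\|<\ep$ for $w\in F$.
\end{lem}
\begin{proof}
Take a positive $b\in\W$ of norm one. For $0<s<1$ let $H_s$ be the hereditary subalgebra generated by $(b-s)_+$, and put $c_s=\|\tau|_{H_s}\|=d_\tau((b-s)_+)$. The algebras $H_s$ decrease. The numbers $c_s$ decrease strictly, because $b$ has spectrum $[0,1]$ and $\tau$ is faithful. By (W2) there are isomorphisms $\eta_s\colon\W\to H_s$, and necessarily $\tau\circ\eta_s=c_s\tau$.

There are uncountably many $s$, and $\W$ is separable. Hence there are $s<t$ with $\|\eta_t(w)-\eta_s(w)\|<\ep$ for all $w\in F$. Put $\kappa=\eta_s^{-1}\circ\eta_t$ and $c=c_t/c_s$.
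\end{proof}

Let $V(D)$ denote the Murray--von Neumann semigroup of a C$^*$-algebra $D$, with its algebraic preorder.

\begin{pro}\label{pro:proj}
Let $P,Q\in D$ be projections such that
\[
k[P]\le(k+1)[Q]\quad\text{and}\quad k[Q]\le(k+1)[P]\qquad\text{for all }k\in\mathbb N.
\]
Then there are contractions $v_j\in QDP\otimes\W$ such that, for all $w\in\W$,
\[
v_j(P\otimes w)v_j^*\to Q\otimes w\quad\text{and}\quad v_j^*(Q\otimes w)v_j\to P\otimes w.
\]
\end{pro}
\begin{proof}
Fix a finite $F\subset\W$ and $\ep>0$. For homomorphisms $\varphi,\psi$ from $\W$ into matrix algebras over a common C$^*$-algebra, put
\[
d(\varphi,\psi)=\inf_v\max_{w\in F}\max\{\|v\varphi(w)v^*-\psi(w)\|,\ \|v^*\psi(w)v-\varphi(w)\|\},
\]
where $v$ runs over the contractive rectangular matrices of the appropriate size. This is a pseudometric. It does not increase if we add the same direct summand to both maps, or tensor both with the same projection. We identify maps at distance zero. It suffices to prove $d(P\otimes\id_\W,Q\otimes\id_\W)\le2\ep$, since $v$ may then be replaced by $(Q\otimes1)v(P\otimes1)$.

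Take $\kappa$ and $c$ from Lemma \ref{lem:kappa}. If $ct\le s\le t$, we can write $t=a+b$ and $s=ca+b$ with $a,b\ge0$. By (W3), $\kappa_t$ is then identified with $\kappa_a\oplus\kappa_b$, and $\kappa_s$ with $(\kappa_a\circ\kappa)\oplus\kappa_b$. Hence
\begin{equation}\label{eq:close}
d(\kappa_s,\kappa_t)\le\ep\qquad\text{whenever }ct\le s\le t.
\end{equation}
For $x\in V(D)$, represented by a projection $q$, let $\langle x,s\rangle$ be the class of the map $w\mapsto q\otimes\kappa_s(w)$. By (W3) this symbol is additive in each variable.

Put $x=[P]$ and $y=[Q]$, and choose $k$ with $c(1+3/k)\le1$. Write $(k+1)y=kx+z$. Since $(k+1)y\le(k+2)x$, we have $kx+z\le kx+2x$. By induction, $kx+jz\le kx+2jx$ for all $j$. Taking $j=k$ gives $3kx=kz+z'$ for some $z'$. Therefore
\begin{align*}
\langle x,1\rangle&=\langle3kx,\tfrac1{3k}\rangle=\langle z,\tfrac13\rangle\oplus\langle z',\tfrac1{3k}\rangle,\\
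\langle y,1+\tfrac1k\rangle&=\langle kx+z,\tfrac1k\rangle=\langle x,1\rangle\oplus\langle z,\tfrac1k\rangle=\langle z,\tfrac13+\tfrac1k\rangle\oplus\langle z',\tfrac1{3k}\rangle.
\end{align*}
By \eqref{eq:close}, the two right-hand sides are within $\ep$ of each other, and $\langle y,1+\frac1k\rangle$ is within $\ep$ of $\langle y,1\rangle$. So $d(\langle x,1\rangle,\langle y,1\rangle)\le2\ep$.
\end{proof}

\section{Uniqueness}\label{sec:uni}

In this section $\alpha$ is an outer action on $A$, and $\varphi,\psi\colon A\to A^\omega$ are equivariant homomorphisms with $\varrho\circ\varphi=\varrho\circ\psi\ne0$. We first show that $k+1$ copies of $\varphi$ contain $k$ copies of $\psi$.

\begin{lem}\label{lem:si}
For every $k$ there is a contractive $(k+1)\times k$ matrix $T$ over $(A^\omega)^\alpha$ with
\[
T^*(\varphi(a)\otimes1_{k+1})T=\psi(a)\otimes1_k\qquad(a\in A).
\]
\end{lem}
\begin{proof}
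It is enough to solve the equation approximately on an arbitrary finite set, with $T$ an invariant matrix over $(A^\omega)^\sim$ of any norm. Indeed, let $a_0\in A^\alpha$ be a positive contraction. If $T$ is an approximate solution on $\{a_0^2\}\cup a_0Fa_0$, then $(\varphi(a_0)\otimes1)T$ has norm at most slightly above $1$. It is an approximate solution on $F$ when $a_0$ is far out in an approximate unit. A diagonal argument then finishes the proof.

So let $F\subset A$ be finite and invariant, and let $\ep>0$. By Lemma \ref{lem:ultra}(1) there is an invariant positive contraction $e\in J_A$ which commutes with $\varphi(A)$ and $\psi(A)$ and satisfies $(1-e)\varphi(a)=(1-e)\psi(a)$ for all $a$.

Fix a pure state $\sigma$ of $A$. There are finitely many $c_{li},d_{li}\in A$ with
\begin{equation}\label{eq:nuc}
\Big\|a-\sum_l\sum_{i,j}\sigma(d_{li}^*ad_{lj})\,c_{li}^*c_{lj}\Big\|<\ep\qquad(a\in F).
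\end{equation}
To see this, use nuclearity to approximate $\id_A$ on $F$ by a composition of completely positive maps $A\to M_N\to A$. The first map corresponds to a positive functional on $M_N(A)$. As $\pi_\sigma$ is faithful, this functional is a weak$^*$ limit of sums of vector functionals of $\pi_\sigma\otimes\id$. So the first map is a pointwise limit of sums of maps $a\mapsto[\sigma(d_i^*ad_j)]_{i,j}$. The second map is a sum of maps $[x_{ij}]\mapsto\sum x_{ij}c_i^*c_j$, as one sees by factoring its Choi matrix. This gives \eqref{eq:nuc}.

Apply Lemma \ref{lem:kish} to $\sigma$, a small $\delta>0$, and the set $X$ of all $d_{li}^*a\alpha_g(d_{mj})$ with $a\in F$ and $g\in\Gamma$. We obtain $f$ and $f'\neq0$ with $ff'=f'$. Since $A$ is simple, $\varphi(f')\notin J_A$. Lemma \ref{lem:ultra}(2) gives elements $r_{l\mu}$, for $1\le\mu\le k$, with
\[
\varphi(f)r_{l\mu}=r_{l\mu},\qquad r_{l\mu}^*r_{m\nu}=\delta_{lm}\delta_{\mu\nu}e.
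\]
For $x\in X$ we have $r_{l\mu}^*\varphi(x)\alpha_g(r_{m\nu})=r_{l\mu}^*\varphi(fx\alpha_g(f))\alpha_g(r_{m\nu})$. This is within $\delta$ of $\delta_{lm}\delta_{\mu\nu}\sigma(x)e$ if $g=\iota$, and within $\delta$ of $0$ otherwise. Put
\[
t_\mu=\sum_{l,i}\varphi(d_{li})\,r_{l\mu}\,\psi(c_{li}),\qquad s_\mu=\frac1{\sqrt n}\sum_g\alpha_g(t_\mu).
\]
If $\delta$ is small enough, \eqref{eq:nuc} yields
\[
\|t_\mu^*\varphi(a)\alpha_g(t_\nu)-\delta_{g\iota}\delta_{\mu\nu}e\psi(a)\|<2\ep\qquad(a\in F,\ g\in\Gamma).
\]
Since $F$ and $e$ are invariant, it follows that $\|s_\mu^*\varphi(a)s_\nu-\delta_{\mu\nu}e\psi(a)\|<2n\ep$ for $a\in F$.

Let $T$ consist of the block $(1-e)^{1/2}\otimes1_k$ followed by the row $(s_1,\dots,s_k)$. Then $T$ is invariant. The $(\mu,\nu)$ entry of $T^*(\varphi(a)\otimes1_{k+1})T$ is within $2n\ep$ of
\[
\delta_{\mu\nu}\big((1-e)\varphi(a)+e\psi(a)\big)=\delta_{\mu\nu}\psi(a).\qedhere
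\]
\end{proof}

\begin{thm}\label{thm:uniqueness}
If $\alpha$ is also $\W$-absorbing, there is a unitary $u\in((A^\alpha)^\sim)^\omega$ with $\Ad(u)\circ\varphi=\psi$.
\end{thm}
\begin{proof}
Put $\pi=\varphi\oplus\psi\colon A\to M_2(A^\omega)$. Let $E$ be the algebra of invariant elements of $M_2((A^\omega)^\sim)$ that commute with $\pi(A)$, and let $D=E/\{x\in E:x\pi(A)=0\}$. Let $P,Q\in D$ be the classes of the two diagonal matrix units.

Take $T$ as in Lemma \ref{lem:si}. By Lemma \ref{lem:ultra}(3), each entry of $T$, placed in the upper right corner, belongs to $E$. Moreover the resulting matrix over $D$ is a partial isometry from $Q\otimes1_k$ into $P\otimes1_{k+1}$. Hence $k[Q]\le(k+1)[P]$ for all $k$, and by symmetry $k[P]\le(k+1)[Q]$. Let $v_j\in QDP\otimes\W$ be given by Proposition \ref{pro:proj}.

By Lemma \ref{lem:reg}(2), $(A,\alpha)$ is an invariant hereditary subalgebra of some $(A_0\otimes\W,\alpha_0\otimes\id)$. View $v_j$ as an invariant multiplier of $D\otimes A_0\otimes\W$. Checking on elementary tensors, we see that
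\[
v_j(P\otimes a)v_j^*\to Q\otimes a,\qquad v_j^*(Q\otimes a)v_j\to P\otimes a\qquad(a\in A_0\otimes\W).
\]
For a positive contraction $a_0\in A^\alpha$, the element $(1\otimes a_0)v_j(1\otimes a_0)$ is an invariant contraction in $QDP\otimes A$. It satisfies these two relations approximately on any given finite subset of $A$, provided we take $a_0$ far out in an approximate unit and then $j$ large.

Since $A$ is nuclear, $[x]\otimes a\mapsto x\pi(a)$ defines an equivariant homomorphism $D\otimes A\to M_2(A^\omega)$. It sends $P\otimes a$ to $\varphi(a)\oplus0$, sends $Q\otimes a$ to $0\oplus\psi(a)$, and sends $QDP\otimes A$ into the lower left corner. Applying it and using a diagonal argument, we get a contraction $v\in(A^\alpha)^\omega$ with
\[
v\varphi(a)v^*=\psi(a),\qquad v^*\psi(a)v=\varphi(a)\qquad(a\in A).
\]
By Lemma \ref{lem:ultra}(3), $|v|\varphi(a)=\varphi(a)$. By Lemma \ref{lem:reg}(3), $v$ is represented by invertible elements of $(A^\alpha)^\sim$. Their polar decompositions give a unitary $u$ with $v=u|v|$. Then $u\varphi(a)u^*=v\varphi(a)v^*=\psi(a)$.
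\end{proof}

\section{Existence}\label{sec:ex}

In this section $\alpha$ and $\beta$ are actions on $A$ and $B$, and $\theta\colon R_A\to R_B$ is an isomorphism with $\theta\circ\tilde\alpha_g=\tilde\beta_g\circ\theta$ for all $g$. We lift $\theta$ first into a matrix algebra over $B^\omega$, and then into $B^\omega$ itself.

\begin{lem}\label{lem:lift}
Suppose that $(A,\alpha)=(A_0\otimes\W,\alpha_0\otimes\id)$. Then there is an equivariant homomorphism $\Psi\colon(A,\alpha)\to((B\otimes M_n)^\omega,\beta^\lambda)$ with $\varrho(\Psi(a))=\theta(a)\otimes p$.
\end{lem}
\begin{proof}
Choose any isomorphism $\eta\colon A\to B$. Its extension to $R_A$ differs from $\theta$ by an automorphism of $R_B$, which is approximately inner. By Kaplansky's density theorem there are unitaries $u_k\in B^\sim$ such that $\varphi=(\Ad(u_k)\circ\eta)_k\colon A\to B^\omega$ satisfies $\varrho\circ\varphi=\theta|_A$. The homomorphisms $\varphi_g=\beta_g\circ\varphi\circ\alpha_g^{-1}$ also lift $\theta|_A$, and
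\[
\Phi(a)=\sum_g\varphi_g(a)\otimes e_{g,g}
\]
defines an equivariant homomorphism with $\varrho(\Phi(a))=\theta(a)\otimes1$. We must remove the summand $\theta\otimes(1-p)$.

By Lemma \ref{lem:ultra}(1) there is an invariant positive contraction $e\in J_B$ which commutes with every $\varphi_g(A)$ and satisfies $(1-e)\varphi_g(a)=(1-e)\varphi(a)$. Then $h=(1-e)\otimes p$ is an invariant positive contraction, and it commutes with $\Phi(A)$ because
\[
h\Phi(a)=(1-e)\varphi(a)\otimes p=\Phi(a)h.
\]
Hence $f\otimes a\mapsto f(h)\Phi(a)$ defines an equivariant homomorphism $\Xi\colon C([0,1],A)\to(B\otimes M_n)^\omega$. Since $\varrho(e)=0$,
\begin{equation}\label{eq:xi}
\varrho(\Xi(x))=\theta(x(1))\otimes p+\theta(x(0))\otimes(1-p).
\end{equation}

Let $F\subset A$ be a finite set of contractions and let $\ep>0$. By Lemma \ref{lem:kappa} we can choose $\kappa$ so that the equivariant endomorphism $\hat\kappa=\id_{A_0}\otimes\kappa$ moves each element of $F\cup F\cdot F$ by less than $\ep$. For $b\in(A_0)_+$, the functional $w\mapsto\tau(b\otimes w)$ is a trace on $\W$, so $\tau\circ\hat\kappa=c\tau$. Choose $N$ with $c^N<\ep^2$. Let $K(a)\in C([0,1],A)$ be the piecewise linear path with equally spaced vertices
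\[
\hat\kappa^N(a),\ \hat\kappa^{N-1}(a),\ \dots,\ \hat\kappa(a),\ a.
\]
Then $K$ is an equivariant c.p.c.\ map. For $a\in F\cup F\cdot F$ we have
\[
\|\hat\kappa^{j+1}(a)-\hat\kappa^j(a)\|\le\|\hat\kappa(a)-a\|<\ep.
\]
So on each segment $K$ is within $\ep$ of a homomorphism $\hat\kappa^j$ on this set, and $\|K(ab)-K(a)K(b)\|<3\ep$ for $a,b\in F$. Also $K(a)(1)=a$ and $\|K(a)(0)\|_2=c^{N/2}\|a\|_2<\ep$ for $a\in F$.

By \eqref{eq:xi}, the map $\Xi\circ K$ is $3\ep$-multiplicative on $F$, and on $F$ it lifts $\theta\otimes p$ to within $\ep$ in $2$-norm. A suitable term of a representing sequence is an equivariant c.p.c.\ map $A\to B\otimes M_n$ with the same two properties. Letting $F$ grow and $\ep\to0$, we obtain a sequence of such maps which defines $\Psi$.
\end{proof}

\begin{thm}\label{thm:existence}
If $\alpha$ is outer and $\W$-absorbing, there is an equivariant homomorphism $\varphi\colon A\to B^\omega$ with $\varrho\circ\varphi=\theta|_A$.
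\end{thm}
\begin{proof}
Put $C=B\otimes M_n\otimes M_n\cong\W$, $\gamma=(\beta^\lambda)^\lambda$ and $q=1\otimes p\otimes p$, so that $(qCq,\gamma)=(B,\beta)$. By Lemma \ref{lem:reg}(2), we can apply Lemma \ref{lem:lift} to $\alpha^\lambda$, $\beta^\lambda$ and $\theta\otimes\id$. Restricting to $A\otimes p$, we get an equivariant homomorphism $\Psi\colon A\to C^\omega$ with $\varrho(\Psi(a))=\theta(a)\otimes p\otimes p$. It suffices to find an invariant contraction $v\in C^\omega$ with
\begin{equation}\label{eq:v}
qv=v,\qquad\varrho(v)=q,\qquad v^*v\Psi(a)=\Psi(a)\quad(a\in A),
\end{equation}
for then $\varphi=v\Psi(\cdot)v^*$ is as required. By a diagonal argument, approximate solutions are enough.

Apply Lemma \ref{lem:ultra}(1) to the matrix entries of $\Psi(A)$ and $(1-q)\Psi(A)$, and tensor the resulting element with $1\otimes1$. This gives an invariant positive contraction $e\in J_C$ which commutes with $q$ and $\Psi(A)$ and satisfies $(1-q)(1-e)\Psi(A)=0$.

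Let $b\in A^\alpha$ be a strictly positive element of $A$ of norm one. Let $a_0$ be a continuous function of $b$ which has values in $[0,1]$, vanishes near $0$, and equals $1$ outside a small neighborhood of $0$. Such elements form an approximate unit. The two-sided annihilator of $a_0$ is a nonzero hereditary subalgebra, because $b$ has spectrum $[0,1]$. So for $\delta>0$, Lemma \ref{lem:kish} gives $f$ and $f'\ne0$ with
\[
a_0f=0,\qquad ff'=f',\qquad\|f\alpha_g(f)\|<\delta\quad(g\ne\iota).
\]
The positive element $y=(1-e)\Psi(f')$ is not in $J_C$, and $qy=y=\Psi(f)y$. Lemma \ref{lem:ultra}(2) gives $r$ with $r^*r=e$ and $qr=r=\Psi(f)r$. Thus $\|r^*\gamma_g(r)\|<\delta$ for $g\ne\iota$. The invariant element $s=n^{-1/2}\sum_g\gamma_g(r)\in J_C$ therefore satisfies
\[
qs=s,\qquad\Psi(a_0)s=0,\qquad\|s^*s-e\|\le n\delta.
\]
Put $v=((1-e)^{1/2}+s)\Psi(a_0)$. Then $v$ is invariant, $qv=v$, and $\varrho(v)=\theta(a_0)\otimes p\otimes p$. The cross terms in $v^*v$ vanish because $\Psi(a_0)s=0$, so $\|v^*v-\Psi(a_0^2)\|\le n\delta$. Taking $a_0$ far out in the approximate unit and $\delta$ small, and rescaling $v$ slightly, we obtain the approximate solutions of \eqref{eq:v}.
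\end{proof}

\section{Classification}\label{sec:cla}

We now combine Theorems \ref{thm:uniqueness} and \ref{thm:existence} by Elliott's approximate intertwining argument (cf.\ \cite[Section 2.3]{Ro3}). In this section $\alpha$ and $\beta$ are outer $\W$-absorbing actions on $A$ and $B$.

\begin{thm}\label{thm:conj}
The actions $\alpha$ and $\beta$ are conjugate if and only if $\tilde\alpha$ and $\tilde\beta$ are conjugate.
\end{thm}
\begin{proof}
An isomorphism $A\to B$ preserves the trace and so extends to $R_A$. This proves one direction. Conversely, let $\theta\colon R_A\to R_B$ be an equivariant isomorphism. Apply Theorem \ref{thm:existence} to $\theta$ and $\theta^{-1}$, and pass to subsequences of representing sequences. We get asymptotically multiplicative sequences of equivariant c.p.c.\ maps $\varphi_k\colon A\to B$ and $\psi_l\colon B\to A$ with
\[
\|\varphi_k(a)-\theta(a)\|_2\to0,\qquad\|\psi_l(b)-\theta^{-1}(b)\|_2\to0.
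\]
Let $U_A$ and $U_B$ be the unitary groups of $(A^\alpha)^\sim$ and $(B^\beta)^\sim$. For a finite $F\subset A$ and $\ep>0$, call $k$ \emph{good for $(F,\ep)$} if for each $v\in U_B$ and all large $l$ there is $u\in U_A$ with
\[
\|\Ad(u)\circ\psi_l\circ\Ad(v)\circ\varphi_k(a)-a\|<\ep\qquad(a\in F).
\]

We claim that all large $k$ are good. For fixed $v$, the unitized maps $\psi_l$ send $v$ to elements whose distance from $U_A$ tends to $0$. So there are $w_l\in U_A$ with $\psi_l\circ\Ad(v)-\Ad(w_l)\circ\psi_l\to0$ pointwise. Hence, if $k$ is not good, there are arbitrarily large $l$ for which the inequality with $v=1$ and $\ep/2$ has no solution $u$. For fixed $k$ we also have
\begin{gather*}
\limsup_l\|\psi_l\varphi_k(aa')-\psi_l\varphi_k(a)\psi_l\varphi_k(a')\|\le\|\varphi_k(aa')-\varphi_k(a)\varphi_k(a')\|,\\
\lim_l\|\psi_l\varphi_k(a)-a\|_2=\|\varphi_k(a)-\theta(a)\|_2.
\end{gather*}
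Suppose that there is a sequence $k_j\to\infty$ of indices that are not good. Then we can choose such $l_j$ so large that $(\psi_{l_j}\circ\varphi_{k_j})_j$ defines an equivariant homomorphism $A\to A^\omega$ which agrees with the constant embedding modulo $J_A$. By the choice of $l_j$ it is not conjugate to that embedding by a unitary in $((A^\alpha)^\sim)^\omega$. This contradicts Theorem \ref{thm:uniqueness} and proves the claim. The same holds with $A$ and $B$ interchanged.

Now choose, in the order $F_1,k_1,v_1,G_1,l_1,u_1,F_2,\dots$, increasing finite sets $F_j\subset A$ and $G_j\subset B$ with dense unions, increasing indices, and maps
\[
\Phi_j=\Ad(v_j)\circ\varphi_{k_j},\qquad\Psi_j=\Ad(u_j)\circ\psi_{l_j}\qquad(v_j\in U_B,\ u_j\in U_A).
\]
We require $\Phi_j(F_j)\subset G_j$ and $\Psi_j(G_j)\subset F_{j+1}$, that $k_j$ be good for $(F_j,2^{-j})$, and that $l_j$ be good for $(G_j,2^{-j})$. Taking each index large enough, goodness of the preceding index lets us choose the unitaries so that
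\[
\|\Psi_j\Phi_j(a)-a\|<2^{-j}\quad(a\in F_j),\qquad\|\Phi_{j+1}\Psi_j(b)-b\|<2^{-j}\quad(b\in G_j).
\]
Comparing both $\Phi_{j+1}(a)$ and $\Phi_j(a)$ with $\Phi_{j+1}\Psi_j\Phi_j(a)$ gives $\|\Phi_{j+1}(a)-\Phi_j(a)\|<2^{1-j}$ for $a\in F_j$. A similar estimate holds for $\Psi_j$. So both sequences converge pointwise, and their limits are mutually inverse equivariant homomorphisms.
\end{proof}

\begin{thm}\label{thm:cocycle}
The actions $\alpha$ and $\beta$ are cocycle conjugate if and only if $\tilde\alpha$ and $\tilde\beta$ are cocycle conjugate.
\end{thm}
\begin{proof}
A cocycle conjugacy extends to the von Neumann algebras, since multipliers of $B$ lie in $R_B$. Conversely, suppose that $\tilde\alpha$ and $\tilde\beta$ are cocycle conjugate. Then $\tilde\alpha^\lambda$ and $\tilde\beta^\lambda$ are conjugate by Lemma \ref{lem:reg}(1). By Lemma \ref{lem:reg}(2), $\alpha^\lambda$ and $\beta^\lambda$ are cocycle conjugate to $\alpha$ and $\beta$, respectively. In particular they are outer $\W$-absorbing actions on copies of $\W$, and so they are conjugate by Theorem \ref{thm:conj}. Hence $\alpha$ and $\beta$ are cocycle conjugate.
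\end{proof}

Theorems \ref{thm:conj} and \ref{thm:cocycle}, together with Theorem \ref{thm:jones}, give Theorem A.

\begin{cor}\label{cor:main}
For outer $\W$-absorbing actions $\alpha$ of a finite group on $\W$, the pair $(N(\tilde\alpha),\Lambda(\tilde\alpha))$ is a complete invariant of cocycle conjugacy, and the triple $(N(\tilde\alpha),\Lambda(\tilde\alpha),i(\tilde\alpha))$ is a complete invariant of conjugacy.
\end{cor}

\end{document}
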